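\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_2}
\newcommand{\RP}{\mathbb RP}
\title{FREE ACTIONS ON PRODUCTS OF PROJECTIVE SPACES\\ AND THE NUMBER OF INVOLUTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The groups $\Z/4$ and $Q_8$ act freely on $S^{2q+1}$ and $S^{4q+3}$ respectively, with the central involution acting as the antipodal map. Hence $\Z/2$ acts freely on $\RP^{2q+1}$, and $(\Z/2)^2$ acts freely on $\RP^{4q+3}$. Can a product of projective spaces carry a free action of larger rank than its factors supply? For equidimensional factors it cannot. This is the main theorem of Adem and Yal\c{c}\i n \cite[2.5 and 2.6]{AY} (see also \cite[\S2]{A}).

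\begin{main}
Let $m,n\ge1$. If $(\Z/2)^r$ acts freely on a finite complex $X\simeq(\RP^m)^n$, then
\[
r\le\begin{cases}0&\text{if $m$ is even,}\\ n&\text{if $m\equiv1 \bmod 4$,}\\ 2n&\text{if $m\equiv3 \bmod 4$.}\end{cases}
\]
Each of these bounds is attained on $(\RP^m)^n$.
\end{main}

For actions which are trivial on mod $2$ cohomology this is due to Cusick \cite{Cu}. The difficult case of the general statement is that in which $m+1$ is a power of $2$, since every linear automorphism of $H^1(X,\F)$ then extends to the cohomology ring. In \cite{AY} one passes to the universal cover and uses Adams' theorem on the Hopf invariant \cite{Ad}, by way of \cite{AB}, to see that the classes of the spheres are permuted. This information is carried down to $H^1(X,\F)$ by transgression. The bound $2n$ then follows from a spectral sequence argument and the Chevalley--Warning theorem. The first step excludes $m=1,3,7$, and it is assumed throughout \cite{AY} that $m>7$.

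We know of no later proof. Yal\c{c}\i n settled the case $m=1$ in \cite{Y1}, and in \cite{Y2} he treats factors of different dimensions for actions which are trivial on mod $2$ cohomology. VandeBogert's recent proof of Carlsson's conjecture \cite{V} gives $2^r\le(m+1)^n$, which is the right bound only for $m=1,3$.

In this note we obtain the bound $2n$ by counting involutions. Lifting the action to a covering space gives an extension
\[
1\to(\Z/2)^n\to G\to(\Z/2)^r\to1 .
\]
In \S1 a Stiefel--Whitney class shows that $g^2=1$ has exactly $2^n$ solutions in $G$. In \S2 the Frobenius--Schur formula shows that the number of solutions is divisible by $2^{\lceil r/2\rceil}$. Hence $r\le2n$. There is no need to find a basis of $H^1$ permuted by the whole group: we look at one involution at a time, and over $\F$ a single involution always permutes a basis. This argument needs neither the Hopf invariant, nor spectral sequences, nor Chevalley--Warning. It applies to every $m$ and every finite $2$-group, and it uses only the mod $2$ cohomology ring of $X$.

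In \S3 we prove the smaller bounds for $m\not\equiv3 \bmod 4$, which completes the Main Theorem. There we follow the known approach, supplying short proofs of the ingredients usually quoted. The inequality for permutation actions \cite[Theorem 2.3]{AY} is recovered along the way.

The last section is independent of the others. Adem and Yal\c{c}\i n asked whether $r\le2\dim H_1(X,\F)$ holds for free actions on any finite complex whose cohomology is generated in degree one. They showed, again using \cite{AB}, that this question and a second one about products of spheres cannot both have positive answers \cite[Proposition 2.9]{AY}. We prove this directly by giving a counterexample to the first question.

From now on homology and cohomology have coefficients in $\F$. All we need of an orbit space is that it is a compact ENR, so actions need not be cellular.

\section{Free Involutions and Their Lifts}

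Let a finite group $P$ act freely on a connected finite complex $X$. Put $V=H_1(X)$, and let $\widetilde X\to X$ be the regular covering with group $V$. It corresponds to a characteristic subgroup of $\pi_1(X)$, so every element of $P$ lifts to $\widetilde X$. The lifts form a group $G$ which acts freely on $\widetilde X$ and fits into an extension
\[
1\to V\to G\to P\to1. \tag{E}
\]
The action of $P$ on $H^1(X)=\operatorname{Hom}(V,\F)$ is induced by conjugation in $G$.

We will show that for a product of equidimensional projective spaces, all involutions of $G$ lie in $V$. We start with a standard fact about double coverings.

\begin{lemma}\label{top}
Let $\tau$ be a free involution on a finite complex $X$, with quotient map $p:X\to X/\tau$. If $\tau$ acts trivially on the top non-zero group $H^N(X)$, then $p^*:H^N(X/\tau)\to H^N(X)$ is zero.
\end{lemma}

\begin{proof}
Consider the Gysin sequence
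\[
H^j(X)\xrightarrow{\ \mathrm{tr}\ }H^j(X/\tau)\longrightarrow H^{j+1}(X/\tau).
\]
For $j>N$ the second map is injective. As $H^j(X/\tau)$ vanishes for large $j$, it vanishes for all $j>N$. So the transfer is onto in degree $N$, and there $p^*\circ\mathrm{tr}=1+\tau^*=0$.
\end{proof}

Part (1) of the next lemma is an observation from \cite{AY}.

\begin{lemma}\label{basis}
Let $A=\F[y_1,\dots,y_n]/(y_1^{m+1},\dots,y_n^{m+1})$, with $\deg y_i=1$.
\begin{enumerate}
\item[(1)] If $m+1$ is not a power of $2$, every graded automorphism of $A$ permutes the $y_i$.
\item[(2)] For any $m\ge1$, a graded automorphism $\tau$ with $\tau^2=1$ permutes some basis $x_1,\dots,x_n$ of $A^1$ such that $(x_1\cdots x_n)^m\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m+1$ is not a power of $2$, then $\binom{m+1}{j}$ is odd for some $0<j<m+1$. The $(m+1)$st power of a linear form involving two variables $y_a,y_b$ then contains the non-zero monomial $y_a^jy_b^{m+1-j}$. Thus the $y_i$ are the only non-zero $x\in A^1$ with $x^{m+1}=0$. This proves (1), and also (2) for such $m$.

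If $m+1$ is a power of $2$, then $x^{m+1}=0$ for every $x\in A^1$. So for \emph{any} basis $x_1,\dots,x_n$, all monomials of degree $mn$ other than $(x_1\cdots x_n)^m$ vanish, and this one must span $A^{mn}\ne0$. Finally $\tau$ permutes some basis, because its Jordan blocks have size at most $2$ and a block of size $2$ has a basis $x,\tau x$.
\end{proof}

The following is the geometric step. It is in the spirit of Bredon's criterion, which detects fixed points of an involution by a non-zero product $a\cdot\tau^*a$ in the top degree \cite[VII.7]{Br}.

\begin{proposition}\label{nolift}
Let $X$ be a finite complex with the mod $2$ cohomology ring of $(\RP^m)^n$. A free involution $\tau$ of $X$ does not lift to an involution of $\widetilde X$.
\end{proposition}

\begin{proof}
Suppose that $g$ is such a lift, and let $\Gamma=V\rtimes\langle g\rangle$, so that $\widetilde X/\Gamma=X/\tau$. Choose a basis $x_1,\dots,x_n$ of $H^1(X)$ as in Lemma \ref{basis}(2). Let $v\in V$ act on $\mathbb R^n$ by the diagonal matrix with entries $(-1)^{x_i(v)}$, and let $g$ permute the coordinates as $\tau^*$ permutes the $x_i$. Since $g^2=1$ and $x_i(gvg)=(\tau^*x_i)(v)$, this is a representation of $\Gamma$.

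The vector bundle $\xi=\widetilde X\times_\Gamma\mathbb R^n$ over $X/\tau$ pulls back to a sum of line bundles over $X$, with first Stiefel--Whitney classes $x_1,\dots,x_n$. Therefore
\[
p^*\bigl(w_n(\xi)^m\bigr)=(x_1\cdots x_n)^m\ne0 .
\]
As the top group is $H^{mn}(X)=\F$, this contradicts Lemma \ref{top}.
\end{proof}

\section{Counting Involutions}

Recall the theorem of Frobenius and Schur \cite[4.5 and 4.6]{Is}. For an irreducible complex character $\chi$ of a finite group $G$, the number $\nu(\chi)=|G|^{-1}\sum_g\chi(g^2)$ is $0$ or $\pm1$, and
\[
\#\{g\in G: g^2=1\}=\sum_\chi\nu(\chi)\chi(1).
\]
We apply to this sum the familiar device of twisting by linear characters. The outcome may well be known to group theorists, although we have no reference for it.

\begin{lemma}\label{count}
If a finite $2$-group $G$ maps onto $(\Z/2)^r$, then the number of solutions of $g^2=1$ in $G$ is divisible by $2^{\lceil r/2\rceil}$.
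\end{lemma}

\begin{proof}
The $2^r$ characters $\varepsilon:G\to\{\pm1\}$ of the given quotient act by multiplication on the irreducible characters of $G$. They preserve degrees, and they preserve $\nu$ because $\varepsilon(g^2)=1$. Let $S$ be the stabilizer of $\chi$. Each $\varepsilon\in S$ occurs in $\chi\overline\chi$, since $\langle\chi\overline\chi,\varepsilon\rangle=\langle\chi,\varepsilon\chi\rangle=1$. Hence $|S|\le\chi(1)^2$. The orbit of $\chi$ contributes to the sum $\nu(\chi)$ times the number
\[
\frac{2^r\chi(1)}{|S|}\ \ge\ \frac{2^r}{|S|^{1/2}}\ \ge\ 2^{r/2}.
\]
This number is a power of $2$, as $\chi(1)$ divides $|G|$. So it is divisible by $2^{\lceil r/2\rceil}$.
\end{proof}

\begin{theorem}\label{twon}
Let $X$ be a finite complex with the mod $2$ cohomology ring of $(\RP^m)^n$, where $m\ge1$. Every finite $2$-group $P$ which acts freely on $X$ can be generated by $2n$ elements.
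\end{theorem}

\begin{proof}
Form the extension (E). By Proposition \ref{nolift}, the solutions of $g^2=1$ in $G$ are exactly the $2^n$ elements of $V$. If $r$ is the minimal number of generators of $P$, then $G$ maps onto $P/\Phi(P)=(\Z/2)^r$. Lemma \ref{count} gives $r\le2n$.
\end{proof}

\section{The Remaining Dimensions}

For $m\equiv1\bmod4$ we use Cusick's quadratic forms \cite{Cu}, together with the passage to the kernel of a permutation action made in \cite{AY}.

Suppose that $W=(\Z/2)^r$ acts freely on a finite complex $X$ whose cohomology is generated by $H^1(X)$, and that $W$ permutes a basis $x_1,\dots,x_n$ of $H^1(X)$ with $s$ orbits. Let $K\cong(\Z/2)^k$ be the subgroup fixing every $x_i$. The spectral sequence of $X\to EK\times_KX\to BK$ has
\[
E_2=\F[t_1,\dots,t_k]\otimes H^*(X),
\]
and we regard the classes $\alpha_i=d_2(x_i)$ as quadratic forms on $K=\F^k$.

\begin{lemma}\label{perm}
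We have $r-k\le n-s$. At most $s$ of the forms $\alpha_i$ are distinct, and they have no non-trivial common zero in $\F^k$.
\end{lemma}

\begin{proof}
Since $W$ is abelian, the pointwise stabilizer of an orbit of size $2^a$ has corank $a\le2^a-1$. Summing over the orbits gives $r-k\le n-s$. The group $W$ acts on the fibration and covers the identity of $BK$, so $\alpha_i$ depends only on the orbit of $x_i$. If all the $\alpha_i$ vanished at an involution $\tau\in K$, then by naturality every $x_i$ would come from $H^1(X/\tau)$. The map $p^*$ would be onto in all degrees, contrary to Lemma \ref{top}.
\end{proof}

Note in passing that the central extension of $K$ by $\F^s$ whose squaring map is given by these forms has just $2^s$ solutions of $g^2=1$. So $k\le2s$ by Lemma \ref{count}, and
\[
r\le n+s=\dim H_1(X)+\dim H_1(X)^W,
\]
which is \cite[Theorem 2.3]{AY}.

The second paragraph of the next proof takes the place of the results of Serre \cite{Se} and Carlsson \cite{C} on ideals closed under Steenrod operations. The use of the Frobenius map there is Serre's idea.

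\begin{proposition}\label{one}
Let $m\equiv1\bmod4$ and $m>1$. If $W=(\Z/2)^r$ acts freely on a finite complex with the mod $2$ cohomology ring of $(\RP^m)^n$, then $r\le n$.
\end{proposition}

\begin{proof}
By Lemma \ref{basis}(1), $W$ permutes the standard generators, which we take as the $x_i$. By Lemma \ref{perm} it suffices to show that $k\le s$. Let $I$ be the ideal generated by the $\alpha_i$. The class $x_i^2=Sq^1x_i$ transgresses to $Sq^1\alpha_i$, and $(m+1)/2$ is odd, so in $E_3$
\[
0=d_3\bigl((x_i^2)^{(m+1)/2}\bigr)=Sq^1\alpha_i\otimes x_i^{m-1}.
\]
The image of $d_2$ lies in $I\otimes H^*(X)$ and $x_i^{m-1}\ne0$. Hence $Sq^1\alpha_i\in I$.

If $k>s$, the forms have a non-trivial common zero $z$ over the algebraic closure of $\F$, since there are fewer equations than variables. Choose one with as few non-zero coordinates as possible, scale it so that some coordinate is $1$, and put $z'=(z_1^2,\dots,z_k^2)$. As $Sq^1=\sum_j t_j^2\,\partial/\partial t_j$, we have
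\[
\alpha_i(z+z')=\alpha_i(z)+(Sq^1\alpha_i)(z)+\alpha_i(z)^2=0 .
\]
But $z+z'$ has fewer non-zero coordinates than $z$. So $z+z'=0$, which means that $z\in\F^k$. This contradicts Lemma \ref{perm}.
\end{proof}

The case of the torus is excluded in \cite{AY} and is due to Yal\c{c}\i n \cite{Y1}. We include a proof so that no dimension is left out.

\begin{proposition}\label{torus}
If $\Gamma$ is a torsion-free extension of $W=(\Z/2)^r$ with kernel $L\cong\Z^n$, then $r\le n$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. The elements of $W$ have a common eigenvector in $\operatorname{Hom}(L,\mathbb Q)$. Its kernel $L'\cong\Z^{n-1}$ is normal in $\Gamma$, and $L/L'\cong\Z$. The group $\Gamma/L'$ is virtually infinite cyclic, so it maps with finite kernel onto $\Z$ or onto the infinite dihedral group. In either case it is generated by a finite subgroup $F$ and one further element. Then $F$ embeds in $W$ with index at most $2$, and its preimage in $\Gamma$ is a torsion-free extension of $F$ with kernel $L'$. Thus $r-1\le n-1$.
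\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $m$ is even, $X$ has Euler characteristic $1$ and so has no free involution. For $m\equiv3\bmod4$ apply Theorem \ref{twon}, and for $m\equiv1\bmod4$, $m>1$, apply Proposition \ref{one}. For $m=1$ the orbit space is aspherical and finite dimensional, so its fundamental group is torsion-free and Proposition \ref{torus} applies. Products of the actions described at the start of \S0 attain the bounds.
\end{proof}

\section{An Example}

We now show that the bound $2\dim H_1(X)$ does not extend to all complexes with cohomology generated in degree one. As in \cite{AY}, the group comes from Ol'shanskii's counting argument \cite{Ol}. The additional observation is that equidimensional spheres are not needed, since a tower of sphere bundles serves just as well.

For the groups we use, such towers were constructed by \"Unl\"u and Yal\c{c}\i n \cite{UY} by means of fusion systems (see also Klaus \cite{K}). Here is a direct argument.

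\begin{lemma}\label{bundle}
Let a finite group $G$ act smoothly on a closed manifold $Y$ with isotropy groups of order at most $h$, where $h\ge2$. Then there is a smooth complex $G$-vector bundle of positive rank over $Y$ whose sphere bundle has isotropy groups of order less than $h$.
\end{lemma}

\begin{proof}
For $N\ge1$ put $M=\mathbb C[G]^{\oplus Nh}$ and $c=N|G|$. For a subgroup $H$ we have
\[
\dim M^H-c=N\,[G:H]\,(h-|H|).
\]
Triangulate $Y$ equivariantly \cite{Il}. The points with isotropy of order $h$ form a subcomplex $Y'$, the disjoint union of the sets $Y^H$ with $|H|=h$. The spaces $M^{G_y}$ define a bundle of rank $c$ over $Y'/G$, which is the $N$-fold sum of the bundle obtained for $N=1$. The latter becomes trivial on the finite covering $Y'\to Y'/G$, so by the Chern character its reduced $K$-theory class is torsion. We may therefore choose $N\ge\dim Y$ so that the $N$-fold sum is trivial. A trivialization assigns to each $y\in Y'$, equivariantly, an orthonormal basis $f(y)$ of $M^{G_y}$.

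For $|H|<h$, the Stiefel manifold of orthonormal $c$-frames in $M^H$ is $2N$-connected. Hence $f$ extends, cell by cell, to an equivariant map from $Y$ to the manifold of orthonormal $c$-frames in $M$. We may take it to be smooth \cite[VI.4]{Br}. The orthogonal complements of the frames form a $G$-vector bundle of rank $N|G|(h-1)$. Its fibre at $y\in Y'$ contains no non-zero vector fixed by $G_y$, as required.
\end{proof}

\begin{proposition}
The group $(\Z/2)^{34}$ acts freely on a closed manifold whose cohomology is generated by at most $16$ classes of degree one.
\end{proposition}

\begin{proof}
A random quadratic map $q:\F^{40}\to\F^{10}$ vanishes on a given $7$-dimensional subspace with probability $2^{-28\cdot10}$, and there are fewer than $2^{7\cdot40}$ such subspaces. So we can choose $q$ such that a largest subspace $U$ on which it vanishes has dimension $d\le6$. Write $q(u)=\beta(u,u)$ with $\beta$ bilinear. Let $B=\F^{10}$, and let $G$ be the set $\F^{40}\times B$ with the product
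\[
(u,b)(u',b')=(u+u',\,b+b'+\beta(u,u')).
\]
Then $B$ is central and $(u,b)^2=(0,q(u))$. Thus $V=U\times B$ is a normal elementary abelian subgroup of rank $l=10+d\le16$, and $G/V\cong(\Z/2)^{40-d}$.

Induce the ten coordinate characters of $B$ to $G$, and let $Y_j$, for $0\le j\le10$, be the product of the unit spheres of the first $j$ of these complex representations. Then $B$ acts freely on $Y_{10}$. An isotropy group therefore meets $B$ trivially, so it projects isomorphically onto a subspace on which $q$ vanishes, and it has order at most $2^d$. Applying Lemma \ref{bundle} $d$ times, we obtain a tower of equivariant sphere bundles $Y_l\to\dots\to Y_0=\mathrm{pt}$ with $G$ acting freely on $Y_l$. Hence $G/V$ acts freely on $X=Y_l/V$.

Let $A_j=H^*_V(Y_j)$, and let $e_j\in A_{j-1}$ be the mod $2$ Euler class of the $j$th bundle. The Gysin sequences show that each $A_j$ is a finitely generated module over $A_0=\F[x_1,\dots,x_l]$, and that $A_{j-1}/(e_j)$ embeds in $A_j$. For Krull dimensions this gives
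\[
\dim A_{j-1}-1\le\dim A_{j-1}/(e_j)\le\dim A_j .
\]
Since $\dim A_0=l$ and $A_l=H^*(X)$ has dimension $0$, equality holds throughout. If $A_{j-1}$ is Cohen--Macaulay, it follows that $e_j$ is not a zero divisor. Then $A_j=A_{j-1}/(e_j)$ by the Gysin sequence, and this ring is again Cohen--Macaulay. By induction $H^*(X)$ is a quotient of $\F[x_1,\dots,x_l]$.
\end{proof}

As $34>2\cdot16$, Question A of \cite{AY} has a negative answer. In particular this proves \cite[Proposition 2.9]{AY}.

\end{document}
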